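# A short proof of the central limit theorem for operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves showed that the rescaled tensor powers of an operator on $\mathbb C[x]$ converge weakly to a centered Gaussian operator. We give a self-contained proof of about one page, using the binomial theorem and the moments of a Gaussian. Tested on formal exponentials, the limit and the Gaussian operator each become the exponential of a quadratic form in two variables, so only three coefficients need to be compared. The proof also shows that the original statement fails in one degenerate case, and it identifies the correct limit there.

## 1. The theorem

Let $\gamma$ be the standard Gaussian measure on $\mathbb R$. The monic Hermite polynomials are given by

$$
e^{sx-s^2/2}=\sum_{\ell\ge0}H_\ell(x)\frac{s^\ell}{\ell!}. \tag{1}
$$

In particular $H_0=1$, $H_1=x$ and $H_2=x^2-1$. For $\lambda,\omega,\tau\in\mathbb C$ with $\operatorname{Re}\tau>-1$, define linear operators on $\mathbb C[x]$ by

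$$
S_\lambda f(x)=f(\lambda x),\qquad T_\omega H_\ell=\omega^\ell H_\ell,\qquad M_\tau f(x)=\sqrt{1+\tau}\,e^{-\tau x^2/2}f(x),
$$

using the principal square root. The family $\mathfrak C$ of *centered Gaussian operators* consists of all products $M_\tau T_\omega S_\lambda$.

Let $\alpha$ be a probability measure on $\mathbb R$ with finite moments of all orders. Let $q>1$, and let $K:\mathbb C[x]\to L^q(\alpha)$ be linear. Put $K_{\ell,m}=\int K(H_\ell)H_m\,d\alpha$, and assume that

$$
K_{0,0}=1,\qquad K_{1,0}=K_{0,1}=0,\qquad \operatorname{Re}K_{0,2}>-1. \tag{H}
$$

Let $K^{\otimes N}$ be the linear map sending $\prod_j f_j(x_j)$ to $\prod_j(Kf_j)(x_j)$. For $f,g\in\mathbb C[x]$ set

$$
B_N(f,g)=\int_{\mathbb R^N}K^{\otimes N}\big[f(\Sigma_N)\big]\,g(\Sigma_N)\,d\alpha^{\otimes N},
\qquad \Sigma_N=\frac{x_1+\dots+x_N}{\sqrt N}.
$$

The integrand is a finite linear combination of products of the one-variable functions $K(x^\ell)\,x^m$, which are integrable by Hölder's inequality. After the variables are rescaled by $\sqrt N$, $B_N(f,g)$ is exactly the integral written $\int K_N(f_+)\,g_+\,d\alpha_N(\sqrt N\boldsymbol x)$ in [3].

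We say that an operator $\mathcal C$ is a *central limit of $K$* if

$$
\lim_{N\to\infty}B_N(f,g)=\int_{\mathbb R}\mathcal C(f)\,g\,d\gamma\qquad\text{for all }f,g\in\mathbb C[x]. \tag{2}
$$

**Gonçalves' statement** [3, Theorem 1]. *If $\alpha$ has mean $0$ and variance $1$ and (H) holds, then $K$ has a unique central limit $\mathcal C$ in $\mathfrak C$. Moreover, $\mathcal C=M_\tau T_\omega S_\lambda$ if and only if*

$$
\tau=\frac{-K_{0,2}}{1+K_{0,2}},\qquad
\lambda^2=1+K_{2,0}+\tau(1+\tau)K_{1,1}^2,\qquad
\lambda\omega=(1+\tau)K_{1,1}. \tag{3}
$$

This statement needs one correction. System (3) can require $\lambda^2=0$ and $\lambda\omega\ne0$ at the same time, and then the existence claim is false. Section 4 gives an explicit example.

To cover every case, define for $\mu,\rho\in\mathbb C$ a linear map $W_{\mu,\rho}:\mathbb C[x]\to\mathbb C[x]$ by

$$
\sum_{\ell\ge0}W_{\mu,\rho}(x^\ell)\frac{s^\ell}{\ell!}=e^{\rho sx+(\mu-\rho^2)s^2/2}. \tag{4}
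$$

We shall see that $T_\omega S_\lambda=W_{\lambda^2,\lambda\omega}$.

**Theorem.** *Assume (H). No condition on the mean or variance of $\alpha$ is needed.*

**(a)** *There is exactly one triple $(\tau,\mu,\rho)\in\mathbb C^3$ with $\operatorname{Re}\tau>-1$ for which $\mathcal C=M_\tau W_{\mu,\rho}$ is a central limit of $K$, namely*

$$
\tau=\frac{-K_{0,2}}{1+K_{0,2}},\qquad
\mu=1+K_{2,0}+\tau(1+\tau)K_{1,1}^2,\qquad
\rho=(1+\tau)K_{1,1}. \tag{5}
$$

*For fixed $f$ and $g$, the error in (2) is $O(N^{-1/2})$.*

**(b)** *Except when $\mu=0$ and $\rho\ne0$, Gonçalves' conclusion holds in full. That is, $\mathcal C$ belongs to $\mathfrak C$, it is the only central limit of $K$ in $\mathfrak C$, and $\mathcal C=M_\tau T_\omega S_\lambda$ if and only if (3) holds.*

**(c)** *If $\mu=0$ and $\rho\ne0$, then $K$ has no central limit in $\mathfrak C$. In this case $\mathcal C(x^\ell)=\rho^\ell M_\tau H_\ell$.*

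## 2. Previous work and what is new

Beckner [1] treated the measure $\alpha=\frac12(\delta_{-1}+\delta_1)$ and the operator $a+bx\mapsto a+\omega bx$ in his proof of the sharp Hausdorff–Young inequality. His passage from the discrete cube to Gauss space has often been reused, for example in [4] and [6].

The general theorem is due to Gonçalves [3], and his is the only earlier proof of it that I know. It has two parts.

1. Lemmas 4–6 of [3] compute every Hermite matrix coefficient of $M_\tau T_\omega S_\lambda$. They use tail bounds for Hermite series, Stirling's formula, convergence in $L^q(\gamma)$, the rearrangement of a triple series, and analytic continuation in $\tau$.
2. The numbers $B_N(H_\ell,H_m)$ are expanded by the Hermite multiplication formula as sums over integer matrices. The leading terms are isolated, reindexed and matched with the formula from the first part.

The proof below needs neither part. Its series are formal, so no tail estimates arise. Both sides stay in exponential form, so no general matrix coefficient is ever computed. The contribution of this note is this shorter proof, together with the exact description and repair of the exceptional case. The rate of convergence comes at no extra cost.

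The ingredients are classical.

- Step 1 is the characteristic-function proof of the ordinary central limit theorem, carried out in formal power series. Its conclusion is a commutative case of the algebraic central limit theorem of Giri and von Waldenfels [2], for which a proof by moment generating functions appears in [8]. Quoting that theorem would give the existence of $\lim B_N$, but not the operator or its parameters. We prove the case we need directly.
- Testing an operator on exponentials is the method of symbols [7], and the maps $W_{\mu,\rho}$ are known as Fourier–Gauss transforms [5].
- An analytic version of formula (7) below occurs inside the proof of Lemma 6 of [3].

No result from these references is used in the proof.

## 3. Proof

All series in $s,t,u$ are formal. For example, $e^{sx}$ means $\sum_\ell x^\ell s^\ell/\ell!$. Operators, integrals, limits and $O(\cdot)$ bounds apply to each coefficient separately. Operators and integrals therefore commute with multiplication by scalar series and with linear substitutions in $s,t,u$, since each coefficient involves only a finite sum.

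The *symbol* of a bilinear form $B$ on $\mathbb C[x]$ is

$$
\widehat B(s,t)=B(e^{sx},e^{tx})=\sum_{\ell,m\ge0}B(x^\ell,x^m)\frac{s^\ell t^m}{\ell!\,m!}.
$$

By bilinearity, $B_N(f,g)\to B(f,g)$ for all polynomials $f,g$ if and only if $\widehat B_N\to\widehat B$.

**Step 1: the symbol of the limit.** Since $1=H_0$, $x=H_1$ and $x^2=H_2+H_0$, hypothesis (H) gives

$$
\widehat B_1=1+Q+(\text{terms of degree}\ge3),\qquad
Q=\frac{1+K_{2,0}}2\,s^2+K_{1,1}\,st+\frac{1+K_{0,2}}2\,t^2 .
$$

Hence $\widehat B_1(s/\sqrt N,t/\sqrt N)=1+Q_N/N$, where $Q_N=Q+O(N^{-1/2})$ has no terms of degree less than $2$. Because $e^{s\Sigma_N}=\prod_j e^{sx_j/\sqrt N}$, Fubini's theorem gives

$$
\widehat B_N(s,t)=\prod_{j=1}^N\int K\big(e^{sx_j/\sqrt N}\big)\,e^{tx_j/\sqrt N}\,d\alpha(x_j)
=\Big(1+\frac{Q_N}N\Big)^N=\sum_{k\ge0}\binom Nk\frac{Q_N^k}{N^k}.
$$

Only the terms with $k\le d/2$ contribute in degree $d$, and $\binom NkN^{-k}=1/k!+O(1/N)$ for fixed $k$. Therefore

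$$
\widehat B_N=e^{Q}+O(N^{-1/2}). \tag{6}
$$

**Step 2: the symbol of a Gaussian operator.** Let $\tau,\mu,\rho\in\mathbb C$ be arbitrary, with $\operatorname{Re}\tau>-1$. The moments

$$
m_n=\int M_\tau(x^n)\,d\gamma=\sqrt{\frac{1+\tau}{2\pi}}\int_{\mathbb R}x^ne^{-(1+\tau)x^2/2}\,dx
$$

satisfy $m_0=1$ by the Gaussian integral, $m_1=0$ by symmetry, and $(1+\tau)m_{n+1}=n\,m_{n-1}$ by integration by parts. Equivalently,

$$
\int M_\tau(e^{ux})\,d\gamma=\exp\frac{u^2}{2(1+\tau)}.
$$

Take $u=\rho s+t$ and use (4). The form $(f,g)\mapsto\int M_\tau W_{\mu,\rho}(f)\,g\,d\gamma$ then has symbol

$$
e^{(\mu-\rho^2)s^2/2}\int M_\tau\big(e^{(\rho s+t)x}\big)\,d\gamma=e^{P},
\qquad P=\frac{\mu-\rho^2}{2}\,s^2+\frac{(\rho s+t)^2}{2(1+\tau)}. \tag{7}
$$

**Step 3: comparison.** By (6) and (7), $M_\tau W_{\mu,\rho}$ is a central limit of $K$ if and only if $e^P=e^Q$. The degree-two parts of these series are $P$ and $Q$, so this holds if and only if $P=Q$. Comparing the coefficients of $t^2$, $s^2$ and $st$, the condition becomes

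$$
\frac1{1+\tau}=1+K_{0,2},\qquad
\mu-\frac{\tau\rho^2}{1+\tau}=1+K_{2,0},\qquad
\frac{\rho}{1+\tau}=K_{1,1}.
$$

The unique solution is (5). It satisfies $\operatorname{Re}\tau>-1$, because $\operatorname{Re}(1+K_{0,2})>0$ and $z\mapsto1/z$ preserves the open right half-plane. The error bound is (6). This proves (a).

**Step 4: the parameters $\lambda$ and $\omega$.** By (1), $T_\omega\,e^{ux-u^2/2}=e^{\omega ux-\omega^2u^2/2}$. Taking $u=\lambda s$ gives

$$
T_\omega S_\lambda\,e^{sx}=T_\omega\,e^{\lambda sx}=e^{\lambda\omega sx+(\lambda^2-\lambda^2\omega^2)s^2/2}.
$$

Thus $T_\omega S_\lambda=W_{\lambda^2,\lambda\omega}$. By (a), an operator $M_\tau T_\omega S_\lambda$ is a central limit of $K$ if and only if $(\tau,\lambda^2,\lambda\omega)$ is the triple (5), that is, if and only if (3) holds. In that case it equals $\mathcal C$. Conversely, if it equals $\mathcal C$, then it is a central limit, so (3) holds.

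The equations $\lambda^2=\mu$ and $\lambda\omega=\rho$ have a solution except when $\mu=0$ and $\rho\neq0$. In that case they have none, and (1) and (4) give $W_{0,\rho}(x^\ell)=\rho^\ell H_\ell$. This proves (b) and (c). $\qquad\blacksquare$

## 4. Remarks

**The exceptional case occurs.** Take $\alpha=\gamma$ and

$$
Kf(x)=f(0)+f'(0)\,x .
$$

Then $KH_0=1$, $KH_1=x$ and $KH_2=-1$. All the hypotheses of [3, Theorem 1] hold, with $K_{0,2}=0$, $K_{1,1}=1$ and $K_{2,0}=-1$. Formula (5) gives $(\tau,\mu,\rho)=(0,0,1)$, so the central limit is the Wick ordering map $x^\ell\mapsto H_\ell$.

One can check without the theorem that no member of $\mathfrak C$ is a central limit of this $K$. For every $N$,

$$
B_N(1,x^2)=1,\qquad B_N(x^2,1)=0,\qquad B_N(x,x)=1 .
$$

Suppose that $M_\tau T_\omega S_\lambda$ satisfied (2). The first identity would give $1/(1+\tau)=1$, so $\tau=0$. The second would then give $\lambda^2=0$. Hence $S_\lambda x=0$, which contradicts the third.

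The proof in [3] tacitly assumes that (3) is solvable. The missing operators are limits of members of $\mathfrak C$: on each polynomial, $T_{\rho/\lambda}S_\lambda=W_{\lambda^2,\rho}$ tends to $W_{0,\rho}$ as $\lambda\to0$.

**The transference principle is unaffected.** Theorem 2 of [3] assumes in addition that $\|Kf\|_{L^q(\alpha)}\le\|f\|_{L^p(\beta)}$ for all polynomials $f$. Here $1\le p\le q$, and $\alpha,\beta$ are probability measures with mean $0$, variance $1$ and all moments finite. These assumptions rule out the exceptional case.

Indeed, $1=\int K1\,d\alpha\le\|K1\|_{L^q(\alpha)}\le1$. Since $q>1$, equality in Hölder's inequality forces $K1=1$ almost everywhere, so $K_{0,2}=0$. Next choose an even integer $r\ge p$. Since $\int H_2\,d\beta=0$,

$$
|1+zK_{2,0}|=\Big|\int K(1+zH_2)\,d\alpha\Big|\le\|1+zH_2\|_{L^r(\beta)}=1+O(|z|^2)
$$

as $z\to0$ in $\mathbb C$. Hence $K_{2,0}=0$. So $\tau=0$ and $\mu=1$, and the central limit is $T_\omega$ with $\omega=K_{1,1}$.

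**The rate is sharp.** In Step 1, only $k=1$ contributes in degree three. Thus $B_N(x^3,1)=N^{-1/2}B_1(x^3,1)$, and (H) places no restriction on $B_1(x^3,1)$.
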